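# Isomorphism of Nested Datatypes Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nested datatype is a recursive type whose parameters may change in recursive occurrences. When the parameters never change, isomorphism of guarded datatypes reduces to equality of algebraic power series and is decidable. We prove that natural isomorphism of guarded nested datatypes is undecidable and $\Pi^0_1$-complete. The lower bound holds for two unary types defined through declarations with three auxiliary parameters. Every constructor has at most one recursive field, and a recursive occurrence changes a parameter $a$ only to $1+a$ or to the empty type.

The reduction stores a counter value $c$ as the falling factorial of degree $c$. A shift and a multiplication increment the counter, a finite difference decrements it, and evaluation at zero tests it. Illegal steps annihilate the polynomial. Types provide no backward shift, so we simulate one with a reference parameter that two counters use in turn.

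The restricted declarations have a decidable isomorphism problem once the empty-type instantiation is removed. The same reduction shows that there is no zero test for power series in three variables given by linear functional equations with linear substitutions.

## 1 Introduction

Nested datatypes are parameterized recursive types that call themselves at modified arguments [BM98]. Changing the argument lets a declaration enforce an invariant. The standard example represents $\lambda$-terms over a type $a$ of free variables and gives the body of an abstraction the variable type $1+a$ [BP99, AR99].

A basic question about two declarations is whether they describe the same data. In the set-theoretic semantics, this asks whether their functors are naturally isomorphic. An isomorphism must convert values in both directions without inspecting the elements stored in them.

For *regular* datatypes, whose parameters are passed unchanged, counting answers the question. A guarded declaration determines a power series that counts its shapes by their numbers of positions. These series are algebraic, and equality of algebraic series in commuting variables is decidable [KS86, BCNSW23]. Fiore [Fio04] studies a different, finer notion, in which an isomorphism must be built generically from folding and unfolding.

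Nesting introduces substitution into the counting equations. Several other kinds of functional equations are well understood. Polynomial equations with one catalytic variable and divided differences have algebraic solutions [BJ06]. Series defined by algebraic ordinary differential equations admit zero tests [DL84], recently extended to transseries [CFH26]. These results do not cover substitution. To our knowledge, the decidability of isomorphism for nested datatypes has not been determined before.

We prove that the problem is undecidable even for list-like declarations whose only irregular arguments are $1+a$ and $0$. In the reading of parameters as scopes, the first binds a variable and the second requires a subterm to be closed in one sort of variables.

### 1.1 Main result and a datatype example

Our declarations have a *payload* parameter $t$, which is always passed unchanged, and finitely many *auxiliary* parameters. A declaration is *guarded* if each constructor with a recursive field also stores a payload. We omit $t$ from argument lists.

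For example, consider

$$\mathsf T(a)=a+t\times\bigl(\mathsf T(1+a)+a\times\mathsf T(a)+\mathsf T(0)\bigr).$$

A value is a variable, an abstraction, a variable applied to a term, or a closed term placed in a box. The type $\mathsf T(0)$ of closed terms depends on $t$ alone. It has no shape with zero payloads, one with one payload, and four with two payloads.

Call a system *simple* if every constructor either has no fields or has exactly these fields:

- one payload;
- at most one field whose type is an auxiliary parameter;
- one recursive field, in which the argument for each auxiliary parameter $a$ is $a$, $1+a$, or $0$.

**Theorem 1.1 (Datatype isomorphism).** *Natural isomorphism of guarded nested datatypes is $\Pi^0_1$-complete under computable many-one reductions. It remains so for simple systems with three auxiliary parameters, even when the two compared types depend only on the payload parameter.*

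Two further results locate this theorem. Isomorphism is decidable for simple systems that never use the argument $0$ (Proposition 7.4). For power series in three variables, the zero test is undecidable for linear functional equations with three fixed nontrivial linear substitutions (Corollary 7.1).

### 1.2 Contributions

Boiret, Piórkowski, and Schmude [BPS18, Section 4] use a product of consecutive linear factors to detect wrong guesses in a counter-machine run. They obtain undecidability for polynomial register automata with substitution. Xiao and Sun [XS26] update this product by a shift recurrence and split signed quantities into two nonnegative components. They deduce that tree equivalence of higher-order recursion schemes is undecidable. We use the vanishing product, its shift recurrence, and the splitting of signs. The identities for falling factorials below belong to the classical finite operator calculus [RKO73].

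In both earlier reductions, a configuration has several registers, and the stored polynomial is reused after each evaluation. Each candidate run is also observed separately, through an input word or a tree address. A simple datatype has neither feature. Our construction has three parts:

1. A single polynomial holds the whole configuration, and each instruction acts on it linearly. One recursive field per constructor therefore suffices.
2. Every legal run has positive weight. Adding all candidates of the same length, as counting does, cannot hide an accepting run.
3. A reference parameter replaces the backward shift. We arrange the computation so that only one counter needs it at any time.

### 1.3 Proof architecture

From a two-counter machine $M$ we construct a *transfer automaton* $\mathcal A$, which repeatedly empties one counter while filling the other. We interpret its edges as linear operators on $\mathbb Z[x,y,w]$ and translate the operators into constructors. The result contains two unary types $\mathsf L$ and $\mathsf R$ whose counting series satisfy

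$$\operatorname{GF}(\mathsf L)-\operatorname{GF}(\mathsf R)=\sum_{\rho\text{ accepting run of }\mathcal A}\operatorname{wt}(\rho)\,t^{|\rho|+1},\qquad \operatorname{wt}(\rho)>0. \tag{1}$$

The counting series determines the isomorphism class, so

$$M\text{ does not halt}\iff \mathsf L\cong\mathsf R. \tag{2}$$

**Organization.** Section 2 explains the construction on an example. Section 3 defines the datatypes and their counting series. Section 4 develops the polynomial representation of runs, and Section 5 compiles it into declarations. Section 6 completes the proof of Theorem 1.1. Section 7 gives the consequences and the decidable case.

## 2 Technical overview

### 2.1 Counters as falling factorials

Write $[\varphi]$ for $1$ if $\varphi$ holds and $0$ otherwise. Put

$$f_c(u)=u(u-1)\cdots(u-c+1),\qquad f_0(u)=1.$$

Then

$$u\,f_c(u-1)=f_{c+1}(u),\qquad f_c(u+1)-f_c(u)=c\,f_{c-1}(u),\qquad f_c(0)=[c=0]. \tag{3}$$

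The right side of the second identity means zero when $c=0$. For $c\geq1$, the identity follows by subtracting $f_c(u)=(u-c+1)f_{c-1}(u)$ from $f_c(u+1)=(u+1)f_{c-1}(u)$. The other two follow directly from the definition.

Thus three operators that do not depend on $c$ implement increment, decrement, and zero test. A decrement at zero produces the zero polynomial, as does a zero test at a positive value.

### 2.2 Replacing the backward shift

The increment in (3) substitutes $u-1$ for $u$, which no type instantiation does. If the counter is stored as $f_c(y-w)$, however, the instantiation $w\mapsto1+w$ has this effect.

A counter that will only be decremented does not need $w$. We therefore divide the computation into phases. During a phase, a source counter decreases and a target counter increases. Their values $a,b$ are stored as

$$f_a(x)\,f_b(y-w).$$

At the end of the phase we set $x=w=0$. This tests that the source is empty and leaves $f_b(y)$. The next phase exchanges the roles of $x$ and $y$ and reuses $w$.

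### 2.3 Encoding subtraction by two types

We represent an integer polynomial by a pair of polynomials with nonnegative coefficients, understood as their difference. A negative term of an operator exchanges the components.

**Running example.** Start with both counters zero. Increment the target, end the phase, and decrement the new source twice.

| Step | Pair | Difference |
|---|---|---|
| start | $(1,\ 0)$ | $1$ |
| increment | $(y,\ w)$ | $y-w$ |
| end of phase | $(y,\ 0)$ | $y$ |
| legal decrement | $(y+1,\ y)$ | $1$ |
| illegal decrement | $(2y+2,\ 2y+2)$ | $0$ |

After the illegal step, both types still contain values for this candidate. They contain equally many shapes of each kind, and all later steps preserve that equality.

## 3 Datatypes, counting series, and decision problems

Fix auxiliary parameters $\vec a=(a_1,\dots,a_d)$ and names $\mathsf T_1,\dots,\mathsf T_m$. Type expressions are

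$$e::=0\mid1\mid t\mid a_i\mid e+e\mid e\times e\mid\mathsf T_j(e_1,\dots,e_d).$$

A *guarded system* has one declaration

$$\mathsf T_j(\vec a)=c_j+t\times e_j \tag{4}$$

for each name, where $c_j$ contains no names. Names may occur inside arguments of other names.

The system is *simple* if every $c_j$ is $0$ or $1$ and every $e_j$ is a finite, possibly empty, sum of expressions

$$\mathsf T_k(\vec b)\quad\text{or}\quad a_i\times\mathsf T_k(\vec b),\qquad b_l\in\{a_l,\ 1+a_l,\ 0\}\text{ for all }l.$$

**Semantics.** Expressions denote functors $\mathbf{Set}^{d+1}\to\mathbf{Set}$. Let $\mathsf T_j^{(0)}$ be the empty functor. Obtain $\mathsf T_j^{(n+1)}$ by evaluating the right side of (4) at the functors $\mathsf T_k^{(n)}$. The maps out of the empty functors induce chains $\mathsf T_j^{(0)}\to\mathsf T_j^{(1)}\to\cdots$. The datatype $\mathsf T_j$ is the colimit of its chain. This is the usual inductive semantics.

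The *isomorphism problem* asks, given a guarded system and two of its names, whether their functors are naturally isomorphic. Two types from separate systems can be compared by taking the union of the systems.

**Counting series.** We also interpret (4) in $\mathbb Z[\vec a][[t]]$. Substitution into the auxiliary parameters is well defined there, because each coefficient of $t^n$ is a polynomial.

By induction on expressions, two interpretations of the names that agree modulo $t^n$ give values that agree modulo $t^n$. The factor $t$ in (4) then shows that iteration from zero converges to a unique solution. Its components $\operatorname{GF}(\mathsf T_j)$ have nonnegative coefficients. The $n$th iterate is a computable tuple of polynomials and is correct modulo $t^n$.

The following lemma is a standard fact about containers [AAG05]. We include the proof needed here.

**Lemma 3.1 (Counting criterion).** *In a guarded system, $\mathsf T_i\cong\mathsf T_j$ if and only if $\operatorname{GF}(\mathsf T_i)=\operatorname{GF}(\mathsf T_j)$.*

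*Proof.* A *monomial functor* has the form $t^{k_0}\times a_1^{k_1}\times\cdots\times a_d^{k_d}$. By distributivity, finite sums of monomial functors are closed under sum, product, and substitution. Their multiplicities follow the corresponding operations on polynomials. These operations also take inclusions of sub-sums to inclusions of sub-sums.

Hence each $\mathsf T_j^{(n)}$ is a finite sum of monomial functors, counted by the $n$th polynomial iterate, and is a sub-sum of $\mathsf T_j^{(n+1)}$. The colimit is a sum of monomial functors whose multiplicities are the coefficients of $\operatorname{GF}(\mathsf T_j)$. Equal series therefore give isomorphic functors.

Conversely, a monomial functor is $\operatorname{Hom}(A,-)$ for a tuple $A$ of finite sets. By the Yoneda lemma, a natural transformation

$$\coprod_{\sigma}\operatorname{Hom}(A_\sigma,-)\longrightarrow\coprod_{\tau}\operatorname{Hom}(B_\tau,-)$$

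consists of a map $\pi$ on indices and morphisms $B_{\pi(\sigma)}\to A_\sigma$. This description respects composition. If the transformation is invertible, then $\pi$ is a bijection and each of these morphisms is an isomorphism. Every monomial thus has the same multiplicity on both sides. ∎

**Source machines.** A two-counter machine has finitely many states, including an initial and a halting state. Each nonhalting state has one instruction of one of two kinds:

- increment a specified counter and move to a specified state;
- test a specified counter, moving to one state if it is zero, and otherwise decrementing it and moving to another.

Halting from zero counters is $\Sigma^0_1$-complete [Min67].

## 4 Polynomial witnesses for transfer automata

### 4.1 Transfer automata

A *transfer automaton* is a finite directed multigraph with an initial vertex $q_0$, a final vertex $q_f$, and labelled edges. A configuration $(q,a,b)$ consists of a vertex and two natural numbers. An edge changes the numbers according to its label:

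| Label | Condition | New values |
|---|---|---|
| $\mathsf{skip}$ | none | $(a,b)$ |
| $\mathsf{inc}$ | none | $(a,b+1)$ |
| $\mathsf{dec}$ | $a>0$ | $(a-1,b)$ |
| $\mathsf{turn}$ | $a=0$ | $(b,0)$ |

A *candidate* is any finite path from $q_0$. It is a *run* if all its conditions hold when it is executed from $(q_0,0,0)$. A run is *accepting* if it ends in $(q_f,0,0)$.

The next lemma uses Minsky's prime-power coding.

**Lemma 4.1 (Transfer normal form).** *From a two-counter machine $M$ one can compute a transfer automaton that has an accepting run if and only if $M$ halts.*

*Proof.* For $g,h\geq1$ and $r,r'\geq0$, define a gadget $G(g,r;h,r')$ between two given vertices. All its internal vertices are fresh.

- An entry path labelled $\mathsf{skip}\,\mathsf{dec}^{r}\,\mathsf{inc}^{r'}$ leads to a vertex $v$.
- A cycle at $v$ is labelled $\mathsf{dec}^{g}\,\mathsf{inc}^{h}$.
- A $\mathsf{turn}$ edge leads from $v$ to the exit vertex.

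Enter the gadget with values $(N,0)$. A traversal that uses the cycle $k$ times is legal exactly when $N=gk+r$. It exits with values $(hk+r',0)$.

Represent counter values $A,B$ of $M$ by $(2^A3^B,0)$. Take one vertex for each state of $M$. Let $p\in\{2,3\}$ be the prime for the counter used by that state's instruction. Connect the state to its successors as follows:

- for an increment, use $G(1,0;p,0)$;
- for the positive branch of a test, use $G(p,0;1,0)$;
- for the zero branch, use $G(p,r;p,r)$ for each $0<r<p$.

The first gadget multiplies $N$ by $p$. The second can be traversed exactly when $p$ divides $N$, and divides $N$ by $p$. One of the last gadgets can be traversed exactly when $p$ does not divide $N$, and it preserves $N$. Complete legal traversals therefore simulate precisely the steps of $M$.

Add a path labelled $\mathsf{inc}\,\mathsf{turn}$ from a fresh $q_0$ to the initial state. It produces $(1,0)$. Let $q_f$ be the halting state, and give it a $\mathsf{dec}$ loop. A run reaches $q_f$ exactly when $M$ halts, and it can then empty the source counter. ∎

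### 4.2 Operators and the run invariant

For $z\in\{x,y,w\}$, let $S_z$ and $R_z$ be the endomorphisms of $\mathbb Z[x,y,w]$ given by $z\mapsto z+1$ and $z\mapsto0$. They fix the other variables.

An *orientation* $s\in\{x,y\}$ names the variable that holds the source counter. Write $\bar s$ for the other one, and define

$$P_s(a,b)=f_a(s)\,f_b(\bar s-w).$$

For each label $\ell$, define a linear operator $O_{\ell,s}=O^+_{\ell,s}-O^-_{\ell,s}$ and a next orientation $s\cdot\ell$ by the following table. In $\bar sS_w$ and $wS_w$, the shift is applied before the multiplication.

| $\ell$ | $O^+_{\ell,s}$ | $O^-_{\ell,s}$ | $s\cdot\ell$ |
|---|---|---|---|
| $\mathsf{skip}$ | $\mathrm{id}$ | $0$ | $s$ |
| $\mathsf{inc}$ | $\bar sS_w$ | $wS_w$ | $s$ |
| $\mathsf{dec}$ | $S_s$ | $\mathrm{id}$ | $s$ |
| $\mathsf{turn}$ | $R_sR_w$ | $0$ | $\bar s$ |

**Lemma 4.2 (One step).** *For all $a,b\in\mathbb N$,*

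$$\begin{aligned}
O_{\mathsf{skip},s}P_s(a,b)&=P_s(a,b),\\
O_{\mathsf{inc},s}P_s(a,b)&=P_s(a,b+1),\\
O_{\mathsf{dec},s}P_s(a,b)&=a\,P_s(a-1,b),\\
O_{\mathsf{turn},s}P_s(a,b)&=[a=0]\,P_{\bar s}(b,0),
\end{aligned}$$

*where the third right side is zero for $a=0$.*

*Proof.* The first identity is immediate. The increment operator produces

$$f_a(s)\,(\bar s-w)\,f_b(\bar s-w-1),$$

which is $P_s(a,b+1)$ by (3). The decrement operator leaves the factor $f_b(\bar s-w)$ unchanged and takes the finite difference of $f_a(s)$. The turn operator produces $f_a(0)f_b(\bar s)$. This gives the last identity, since $P_{\bar s}(b,0)=f_b(\bar s)$. ∎

Attach an orientation $s(\rho)$ and a polynomial $W(\rho)$ to every candidate. The empty candidate has orientation $x$ and polynomial $1$. For an extension by an edge $e$ labelled $\ell$, set

$$s(\rho e)=s(\rho)\cdot\ell,\qquad W(\rho e)=O_{\ell,s(\rho)}W(\rho).$$

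For a run $\rho$, let $\operatorname{wt}(\rho)$ be the product of the source values just before its decrements. This is a positive integer.

**Lemma 4.3 (Run invariant).** *If $\rho$ is a run ending with values $(a,b)$, then*

$$W(\rho)=\operatorname{wt}(\rho)\,P_{s(\rho)}(a,b).$$

*If a candidate $\rho$ is not a run, then $W(\rho)=0$.*

*Proof.* Induct on the length. The empty candidate satisfies the claim because $P_x(0,0)=1$. By Lemma 4.2, a legal extension of a run preserves the formula. An illegal extension is a decrement at $a=0$ or a turn at $a>0$, and the same lemma gives zero in both cases. An extension of a candidate that is not a run is again not a run, and its polynomial is zero by linearity. ∎

## 5 Compiling the operators into declarations

### 5.1 The declarations

Fix a transfer automaton $\mathcal A$ and use auxiliary parameters $(x,y,w)$. Applied to a name, each nonzero operator $O^\pm_{\ell,s}$ is a type expression. In orientation $x$, the nontrivial cases read

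$$\begin{aligned}
(yS_w)\mathsf T&=y\times\mathsf T(x,y,1+w),&\qquad S_x\mathsf T&=\mathsf T(1+x,y,w),\\
(wS_w)\mathsf T&=w\times\mathsf T(x,y,1+w),& R_xR_w\mathsf T&=\mathsf T(0,y,0).
\end{aligned}$$

The cases for orientation $y$ are analogous.

Introduce names $\mathsf T^+_{q,s}$ and $\mathsf T^-_{q,s}$ for every vertex $q$ and orientation $s$. Let $\operatorname{In}(q,s)$ contain one triple $(p,\ell,s')$ for each edge from $p$ to $q$ with label $\ell$, where $s'$ is the unique orientation with $s'\cdot\ell=s$. Parallel edges contribute separately. Declare

$$\begin{aligned}
\mathsf T^+_{q,s}&=[(q,s)=(q_0,x)]+t\times\sum_{(p,\ell,s')\in\operatorname{In}(q,s)}\bigl(O^+_{\ell,s'}\mathsf T^+_{p,s'}+O^-_{\ell,s'}\mathsf T^-_{p,s'}\bigr),\\
\mathsf T^-_{q,s}&=t\times\sum_{(p,\ell,s')\in\operatorname{In}(q,s)}\bigl(O^+_{\ell,s'}\mathsf T^-_{p,s'}+O^-_{\ell,s'}\mathsf T^+_{p,s'}\bigr).
\end{aligned} \tag{5}$$

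Summands whose operator is zero are omitted. The two compared types are

$$\begin{aligned}
\mathsf L&=t\times\bigl(\mathsf T^+_{q_f,x}(0,0,0)+\mathsf T^+_{q_f,y}(0,0,0)\bigr),\\
\mathsf R&=t\times\bigl(\mathsf T^-_{q_f,x}(0,0,0)+\mathsf T^-_{q_f,y}(0,0,0)\bigr).
\end{aligned} \tag{6}$$

**Lemma 5.1 (Syntactic form).** *The declarations (5) and (6) form a simple system with three auxiliary parameters, computable from $\mathcal A$. The types $\mathsf L$ and $\mathsf R$ depend only on $t$.*

*Proof.* Each operator in the table multiplies by at most one parameter. It leaves each argument unchanged, adds $1$ to it, or replaces it by $0$. Every occurrence of a name lies under the factor $t$. The right sides of (6) contain no auxiliary parameter. ∎

### 5.2 Correctness

**Lemma 5.2 (Difference of the two types).** *For every $q$ and $s$,*

$$\operatorname{GF}(\mathsf T^+_{q,s})-\operatorname{GF}(\mathsf T^-_{q,s})=\sum_{\rho}t^{|\rho|}\,W(\rho),$$

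*where $\rho$ ranges over the candidates ending at $q$ with orientation $s$.*

*Proof.* Write $F_{q,s}$ for the left side. The operators act coefficientwise in $t$. Subtracting the two counting equations from (5) gives

$$F_{q,s}=[(q,s)=(q_0,x)]+t\sum_{(p,\ell,s')\in\operatorname{In}(q,s)}O_{\ell,s'}F_{p,s'}.$$

The coefficient of $t^0$ is the contribution of the empty candidate. Every candidate of length $n+1$ consists of a unique candidate of length $n$ and a last edge. The claim follows by induction on $n$ from the definition of $W$. ∎

**Theorem 5.3 (Compilation).** *The types $\mathsf L$ and $\mathsf R$ are naturally isomorphic if and only if $\mathcal A$ has no accepting run.*

*Proof.* Apply Lemma 5.2 at $q_f$, add the two orientations, and set $x=y=w=0$. By Lemma 4.3, only runs contribute. A run ending with values $(a,b)$ contributes

$$t^{|\rho|}\operatorname{wt}(\rho)\,f_a(0)f_b(0)=[a=b=0]\,t^{|\rho|}\operatorname{wt}(\rho).$$

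Multiplication by $t$ yields (1). All weights are positive, so that series vanishes exactly when there is no accepting run. Lemma 3.1 completes the proof. ∎

## 6 $\Pi^0_1$-completeness

*Proof of Theorem 1.1.* Lemma 4.1, Lemma 5.1, and Theorem 5.3 give a computable map from two-counter machines to simple systems satisfying (2). Since nonhalting is $\Pi^0_1$-complete, this proves hardness with all the stated restrictions.

For membership, consider an arbitrary guarded system. By Lemma 3.1,

$$\mathsf T_i\cong\mathsf T_j\iff\forall n\quad\operatorname{GF}(\mathsf T_i)\equiv\operatorname{GF}(\mathsf T_j)\pmod{t^n}.$$

The congruence is decided by computing the $n$th polynomial iterate. Guardedness, simplicity, and the number of parameters are syntactic conditions. So is the absence of auxiliary parameters from the right sides of the two compared declarations. Both the general and the restricted problem therefore lie in $\Pi^0_1$. ∎

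## 7 Consequences

With integer coefficients, the reference parameter is unnecessary. We can also shift by $t$ instead of $1$, so that every substitution is an ordinary composition of formal power series.

Consider systems over $\mathbb Z[[t,x,y]]$ of the form

$$F=c+t\bigl(A_0F(t,x,y)+A_1F(t,x+t,y)+A_2F(t,x,y-t)+A_3F(t,0,x)\bigr). \tag{7}$$

Here $F$ is a vector of unknown series, $c$ is an integer vector, and the $A_i$ are matrices of integer polynomials of degree at most one. The substitutions fix $t$, so iteration gives a unique solution.

**Corollary 7.1 (Functional equations).** *Deciding whether a specified component of the solution of (7) is zero is $\Pi^0_1$-complete. It is also undecidable whether a specified component is rational, whether it is algebraic, and whether it converges near the origin.*

*Proof.* Put $g_c(u)=\prod_{j<c}(u-jt)$. As in (3),

$$u\,g_c(u-t)=g_{c+1}(u),\qquad g_c(u+t)-g_c(u)=ct\,g_{c-1}(u),\qquad g_c(0)=[c=0].$$

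Represent $(a,b)$ by $g_a(x)g_b(y)$. Interpret $\mathsf{skip}$ as the identity, and the other labels by

$$\begin{aligned}
\mathsf{inc}:\quad&F\mapsto yF(t,x,y-t),\\
\mathsf{dec}:\quad&F\mapsto F(t,x+t,y)-F(t,x,y),\\
\mathsf{turn}:\quad&F\mapsto F(t,0,x).
\end{aligned}$$

Lemmas 4.2 and 4.3 hold for these operators with no orientations and with an extra factor $t$ for each decrement. Define $F_q$ as $[q=q_0]$ plus $t$ times the sum, over the edges from any $p$ to $q$, of the edge operator applied to $F_p$. This system has the form (7).

Add $G_1=tF_{q_f}(t,0,x)$ and $G=tG_1(t,0,x)$. Then $G=t^2F_{q_f}(t,0,0)$. As in Theorem 5.3, it has nonnegative coefficients and is nonzero exactly when there is an accepting run. This proves hardness, and computability of the coefficients gives membership.

Finally, add $H=tG+txH(t,x+t,y)$. Since $G$ depends only on $t$,

$$H=tG\sum_{k\geq0}t^k\,x(x+t)\cdots(x+(k-1)t),\qquad H(t,t,0)=tG\sum_{k\geq0}k!\,t^{2k}.$$

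If $G=0$, then $H=0$. Otherwise $H$ diverges. It is then neither algebraic nor rational, since algebraic power series over $\mathbb C$ converge near the origin. ∎

The main lower bound persists when infinite values are allowed. In the *coinductive reading* of a simple system, a value is a finite or infinite well-typed sequence of constructors with their nonrecursive fields.

**Corollary 7.2 (Coinductive types).** *Natural isomorphism is undecidable for the coinductive reading of simple systems with three auxiliary parameters.*

*Proof.* In (6), all auxiliary arguments start empty and stay finite along every value. Each of $\mathsf L,\mathsf R$ is thus the sum of its inductive functor and copies of $t^{\mathbb N}$, one for each infinite shape.

Exchanging the signs in (5) gives a bijection between recursive constructors that preserves fields and arguments. An infinite value uses only recursive constructors. The infinite shapes of $\mathsf L$ and $\mathsf R$ are therefore in bijection. By the Yoneda argument of Lemma 3.1, the coinductive functors are isomorphic exactly when their finite shapes have the same multiplicities. Theorem 5.3 applies. ∎

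**Limits of effective comparison.** Both natural ways of certifying an isomorphism fail.

**Corollary 7.3.** *No sound, recursively enumerable proof system derives all isomorphisms between simple datatypes. No computable function of the size of a simple system bounds the least degree in $t$ at which two of its distinct counting series differ.*

*Proof.* A proof system would make a $\Pi^0_1$-complete set recursively enumerable. A computable bound would decide that set by comparing finitely many coefficients. ∎

**The role of the empty type.** The argument $0$ implements the zero test, and it cannot be removed from simple systems. The following proof uses the Noetherian method familiar from polynomial automata [BDSW17]. Barloy and Clemente [BC21] use skew polynomials for a related zero test.

**Proposition 7.4 (Binding without closing).** *Isomorphism is decidable for simple systems in which no argument is $0$, with any number of auxiliary parameters.*

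*Proof.* Let $\mathcal O$ be the ring of operators on $\mathbb Q[\vec a]$ generated by the multiplications and the shifts $S_{a_1},\dots,S_{a_d}$. It is obtained from $\mathbb Q[\vec a]$ by successive skew polynomial extensions along automorphisms. Such an extension of a left Noetherian ring is left Noetherian [MR01, Theorem 1.2.9]. Elements of $\mathcal O$ have computable normal forms $\sum_\alpha p_\alpha(\vec a)S^\alpha$.

The counting equations have the form $F=c+tAF$, with $A$ a matrix over $\mathcal O$. Let $u$ be the difference of the unit rows selecting the two compared names. We must decide whether $uA^nc=0$ for all $n$, where the row $uA^n$ of operators is applied to $c$.

The left submodules generated by $u,uA,\dots,uA^k$ form an ascending chain in $\mathcal O^m$. Hence there is an identity

$$uA^N=\sum_{k<N}o_k\,uA^k,\qquad o_k\in\mathcal O,$$

and enumeration finds one. Multiply it on the right by $A^n$ and apply it to $c$. This expresses $uA^{N+n}c$ by applying the $o_k$ to the preceding $N$ terms. All terms vanish if and only if the first $N$ do. ∎

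**The three-parameter boundary.** The reduction uses one parameter for the source counter and two for the target. We do not determine whether isomorphism is decidable for simple systems with one or two auxiliary parameters. We also leave open the case in which $0$ is used only to instantiate the two compared types. That case asks whether two systems with binding alone have equally many closed terms of each size. Corollary 7.1 likewise says nothing about equations with composition in one or two variables.
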